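\documentclass[fleqn]{llncs}

\usepackage{amssymb,amsmath}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\trunc}[1]{\lceil #1 \rceil}

\begin{document}

\title{Deciding Strong Sequentiality without Left-Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 1995 Comon asked whether strong sequentiality is decidable for
arbitrary term rewriting systems (Problem~80 in the RTA list of open
problems). Without left-linearity the definition of Huet and L\'evy has
two readings, depending on whether a repeated variable may match terms
that contain the unknown $\Omega$. We settle the question for both. If
it may, strong sequentiality of every finite rewrite system can be
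decided in double exponential time by a direct tree automata
construction. If it may not, the property is undecidable. It becomes
decidable again when the occurrences of a repeated variable are not
separated by defined symbols.
\end{abstract}

\section{Introduction}

Huet and L\'evy~\cite{HL91} introduced strong sequentiality as a test
for the existence of a computable call by need strategy. The
unevaluated parts of a term are written as $\Omega$, and a redex is
allowed to contract to any term whatsoever. An occurrence of $\Omega$
is an \emph{index} if, even with this freedom, no normal form can be
reached without evaluating it. A rewrite system is strongly sequential
if every irreducible term that contains $\Omega$ has an index. Huet and
L\'evy proved that this can be decided for orthogonal systems, and Klop
and Middeldorp~\cite{KM91} gave simpler proofs.

Toyama~\cite{T92} and Jouannaud and Sadfi~\cite{JS94} studied the
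property for left-linear systems with overlaps. Comon~\cite{C00} used
tree automata to decide it for all left-linear systems in exponential
time. Later work obtained larger decidable classes by retaining more of
the right-hand sides (Jacquemard~\cite{J96}, Nagaya and
Toyama~\cite{NT02}, Durand and Middeldorp~\cite{DM05,DM09}). All these
results on sequentiality assume left-linearity, without which neither
redexes nor normal forms need be recognizable. Whether strong
sequentiality is decidable for arbitrary rewrite systems is the main
question of Problem~80 in the RTA list~\cite{RTA}, posed by Comon in
1995. To our knowledge it has not been answered.

One point has to be fixed first: is $f(\Omega,\Omega)$ a redex of the
rule $f(x,x) \to a$? If the definition is taken over word for word then
it is, because $\Omega$ is a constant. We call this the \emph{literal}
reading. It is a severe one, which rejects even this single rule. If
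$\Omega$ is understood as missing information, then two unknown terms
are not known to be equal, and a repeated variable should only match
terms without $\Omega$. We call this the \emph{monotone} reading, since
it keeps the normalizability predicate monotone, as it is in
\cite{HL91}. The readings agree on left-linear systems.

In this paper we answer Comon's question under both readings. Under the
literal reading strong sequentiality is decidable for all finite
systems, in double exponential time. Under the monotone reading it is
$\Pi^0_1$-complete, already for confluent and terminating systems whose
linearization is orthogonal. It remains decidable for a class that
contains all left-linear systems, all constructor systems, and all
systems whose repeated variables are siblings. Problem~80 also asks for
the complexity in the linear and orthogonal cases, which we do not
address.

Both decision procedures use a construction of Durand and
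Middeldorp~\cite{DM09}, itself related to one in \cite{C00}. To
recognize the terms in which no position is needed, they use states
$[S,P]$, where $S$ describes the term and $P$ holds a state for each
way of marking one position in it. For non-left-linear systems there
are infinitely many such pairs. Our main technical result shows that a
minimal term without index visits only a computable finite part of
them. From \cite{HL91,KM91} we take $\Omega$-reduction and the study of
minimal terms without index. Preserving disequalities by choosing among
many replacements is an idea from the theory of ground reducibility and
of automata with constraints \cite{P85,BT92,CJ03}.

Section~\ref{prelim} gives the definitions, and Section~\ref{basic}
characterizes indices under both readings. The next three sections
treat the literal reading. We bound minimal terms without index in
Section~\ref{minimal}, construct the automaton in
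Section~\ref{literal}, and estimate the cost in
Section~\ref{complexity}. The monotone reading is the subject of
Section~\ref{monotone}.

\section{Preliminaries}
\label{prelim}

We use the standard notions of term rewriting \cite{BN98} and tree
automata \cite{TATA}. Let $\RR$ be a finite term rewriting system (TRS)
over a finite signature $\FF$. It has $k \geqslant 1$ left-hand sides,
none of which is a variable. Let $d$ be the least number that exceeds
the length of every position in a left-hand side. A variable is
\emph{repeated} if it occurs more than once in the left-hand side
under consideration.

Apart from the sides of rules, terms are ground terms over
$\FF \cup \{ \Omega, \bullet \}$ unless stated otherwise. Here $\Omega$
and $\bullet$ are fresh constants. Terms without $\bullet$ are
\emph{$\Omega$-terms}. The height of a term is the greatest length of
its positions. We write $t \sqsubseteq u$ if $u$ results from $t$ by
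replacing some occurrences of $\Omega$ by terms. Passing from $t$ to
$t[\Omega]_p$ is called \emph{cutting} $t$ at $p$. Two terms are
\emph{compatible} if they have the same symbol at every common position
where neither has $\Omega$.

Under the literal reading a \emph{redex} is any instance $l\theta$ of a
left-hand side $l$. Under the monotone reading we require in addition
that $x\theta \in \TT(\FF)$ for every repeated variable $x$ of $l$. The
following definitions apply to either notion. A term is
\emph{irreducible} if it contains no redex. We write $t \to u$ if $u$
results from $t$ by replacing a redex by an arbitrary term. An
$\Omega$-term $t$ satisfies $\nf(t)$ if it reduces, through
$\Omega$-terms, to an irreducible term in $\TT(\FF)$. An
$\Omega$-position $p$ of $t$ is an \emph{index} if $u_{|p} \neq \Omega$
for all $\Omega$-terms $u \sqsupseteq t$ with $\nf(u)$. An
$\Omega$-term is \emph{free} if it is irreducible, contains $\Omega$,
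and has no index. The TRS $\RR$ is \emph{strongly sequential} if there
are no free terms.

If $\FF$ has no irreducible constant then $\nf$ never holds and $\RR$
is trivially strongly sequential. We therefore assume that there is
such a constant.

\section{Basic Properties}
\label{basic}

The results of this section hold under both readings. Call $s$ a
\emph{redex prefix} if $s \sqsubseteq \Delta$ for some redex $\Delta$.

\begin{lemma}
\label{criterion}
A term $s$ is a redex prefix if and only if there is a left-hand side
$l$ such that
\begin{enumerate}
\item
$s$ and $l$ have the same symbol at every common position where $s$ has
no $\Omega$ and $l$ has no variable,
\item
$s_{|v}$ and $s_{|v'}$ are compatible whenever $v$ and $v'$ are
positions of $s$ at which $l$ has the same variable, and
\item
under the monotone reading, no $\bullet$ in $s$ lies at or below the
position of a repeated variable of $l$.
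\end{enumerate}
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Conversely, pairwise compatible
terms can be superimposed, so we can bind each variable to an upper
bound of the subterms of $s$ at its occurrences. Under the monotone
reading we replace the remaining occurrences of $\Omega$ by a constant
in $\FF$.
\qed
\end{proof}

The \emph{block} of a term $t = f(t_1,\dots,t_n) \neq \Omega$ is
$f(\omega(t_1),\dots,\omega(t_n))$, where $\omega(\Omega) = \Omega$ and
\[
\omega(t) = \begin{cases}
\Omega & \text{if the block of $t$ is a redex prefix,} \\
\text{the block of $t$} & \text{otherwise.}
\end{cases}
\]
We call $t$ \emph{soft} if $\omega(t) = \Omega$ and \emph{hard}
otherwise. A position is soft or hard if the subterm there is. The
block of $t$ arises by cutting off the maximal proper soft subterms. So
it has a symbol other than $\Omega$ at $p \neq \varepsilon$ if and only
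if all non-empty prefixes of $p$ are hard in $t$, and then its subterm
at $p$ is $\omega(t_{|p})$.

\begin{lemma}
\label{omega}
\mbox{}
\begin{enumerate}
\item
We have $\omega(\omega(t)) = \omega(t) \sqsubseteq t$. If
$t \sqsubseteq u$ then $\omega(t) \sqsubseteq \omega(u)$.
\item
If $\omega(s) = \omega(s')$ then $\omega(t[s]_p) = \omega(t[s']_p)$.
\item
Redex prefixes are soft. If $t$ is irreducible and does not contain
$\Omega$ then $\omega(t) = t$.
\item
If $t \to u$ then $\omega(t) \sqsubseteq \omega(u)$.
\item
If $\omega(t) \sqsubseteq s$ then $u \to^* s$ for some
$u \sqsupseteq t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1)--(3) follow from the definition by induction on $t$. If
$t \to u$ at position $p$ then they give
$\omega(t) = \omega(t[\Omega]_p) \sqsubseteq \omega(u)$, which is (4).
We prove (5) by induction on $t$. If $t = \Omega$ we take $u = s$. If
$t$ is hard we apply the induction hypothesis to the arguments.
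Otherwise the block of $t$ is a prefix of a redex $\Delta$. The
induction hypothesis for the arguments gives $u \sqsupseteq t$ with
$u \to^* \Delta \to s$.
\qed
\end{proof}

A position $p$ of an $\Omega$-term $t$ is \emph{erasable} if $\bullet$
does not occur in $\omega(t[\bullet]_p)$. Equivalently, some prefix of
$p$ is soft in $t[\bullet]_p$. If $w$ is the longest such prefix we say
that $p$ is \emph{erased at} $w$. By Lemma~\ref{omega}(1), an erasable
position of $t$ is erasable in every $t' \sqsubseteq t$ in which it
exists.

\begin{lemma}
\label{index}
An $\Omega$-position $p$ of an $\Omega$-term $t$ is an index if and
only if it is not erasable.
\end{lemma}
\begin{proof}
Renaming all occurrences of $\Omega$ to $\bullet$, or conversely,
preserves redexes. Suppose $p$ is not an index. Then there is a
reduction $u \to^* s \in \TT(\FF)$ with $u \sqsupseteq t$ and
$u_{|p} = \Omega$. Renaming $\Omega$ to $\bullet$ gives $u' \to^* s$
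with $u' \sqsupseteq t[\bullet]_p$. Hence
$\omega(t[\bullet]_p) \sqsubseteq \omega(u') \sqsubseteq s$, and $p$ is
erasable.

Suppose $p$ is erasable. Let $s \in \TT(\FF)$ result from
$\omega(t[\bullet]_p)$ by replacing every $\Omega$ by an irreducible
constant. No subterm of $\omega(t[\bullet]_p)$ other than $\Omega$ is a
redex prefix, so $s$ is irreducible. Lemma~\ref{omega}(5) gives
$u \sqsupseteq t[\bullet]_p$ with $u \to^* s$. Renaming $\bullet$ to
$\Omega$ shows that $p$ is not an index.
\qed
\end{proof}

\begin{lemma}
\label{subterms}
Let $t$ be a free term without free proper subterms.
\begin{enumerate}
\item
If $w \neq \varepsilon$ and $t_{|w}$ contains $\Omega$ then some
$\Omega$-position at or below $w$ is erased at a proper prefix of $w$.
\item
The term $t$ is soft.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) says that $t_{|w}$ is not free. For (2), note that an
$\Omega$-position $p$ can only be erased at a soft position of $t$,
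because $t \sqsubseteq t[\bullet]_p$. Let $w$ be the shortest soft
prefix of some $\Omega$-position. Then $w = \varepsilon$ by (1).
\qed
\end{proof}

\section{Minimal Free Terms}
\label{minimal}

From here to the end of Section~\ref{complexity} we use the literal
reading. An $\Omega$-term $t$ is \emph{$D$-bounded} if $\omega(s)$ has
height less than $D$ for all subterms $s$ of $t$. We show that minimal
free terms are $D$-bounded for a number $D$ that is polynomial in $d$
and $k$. The plan is to cut long hard paths. A cut may create a redex
by making two subterms equal, and in that case we turn the redex into
another, smaller, free term.

\subsection{Step 1}

An $\Omega$-term $t$ is a \emph{near-redex} if there is a left-hand
side $l$ such that $t$ has the symbols of $l$ at all non-variable
positions of $l$, and $\omega(t_{|v}) = \omega(t_{|v'})$ whenever $l$
has the same variable at $v$ and $v'$. Redexes are near-redexes. By
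Lemma~\ref{omega}(2), so is the result of replacing in a redex a soft
subterm at depth at least $d$ by another soft term.

\begin{lemma}
\label{near}
Every irreducible near-redex is free.
\end{lemma}
\begin{proof}
Let $t$ be an irreducible near-redex for $l$. As $t$ is not an instance
of $l$, it has two different subterms with the same image under
$\omega$. So $t$ contains $\Omega$ by Lemma~\ref{omega}(3). Every
$\Omega$-position has the form $p = v\pi$ where $l_{|v}$ is a variable
$x$. Let $x\theta = t_{|v}[\bullet]_\pi$, and let $\theta$ map every
other variable to the common $\omega$-image of the subterms at its
occurrences. For the other occurrences $v'$ of $x$ we have
$\omega(t_{|v'}) = \omega(t_{|v}) \sqsubseteq t_{|v} \sqsubseteq
x\theta$. Hence applying $\omega$ in $t[\bullet]_p$ at all variable
positions of $l$ except $v$ yields a prefix of $l\theta$. By
Lemma~\ref{omega}, $t[\bullet]_p$ is soft and so $p$ is erasable.
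\qed
\end{proof}

\begin{lemma}
\label{single}
Let $t$ be a term that is not an instance of the left-hand side $l$.
\begin{enumerate}
\item
There is at most one position $q$ such that $t[\Omega]_q$ is an
instance of $l$. If there is one then $t$ is soft.
\item
For every position $q$ of $t$ with $|q| \geqslant d$ there is at most
one term $s$ such that $t[s]_q$ is an instance of $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t[s]_q = l\theta$ with $s = \Omega$ or $|q| \geqslant d$. Then
$q = v\pi$ where $l_{|v}$ is a variable $x$. This variable is repeated,
since otherwise $t$ would be an instance of $l$. So
$x\theta = t_{|v'}$ for another occurrence $v'$ of $x$. This determines
$s$ and proves (2).

Let $s = \Omega$. Then $x\theta \sqsubseteq t_{|v}$, and rebinding $x$
to $t_{|v}$ shows that $t$ is a redex prefix. Moreover, $x$ is the only
variable whose occurrences carry different subterms of $t$, and $v$ is
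the only occurrence whose subterm is strictly greater than the others.
Proper cuts of $t_{|v}$ at different positions give different terms, so
$\pi$ is determined as well.
\qed
\end{proof}

\subsection{Step 2}

Let $N = 3dk + 1$ and $H = N(N+k)$.

\begin{lemma}
\label{small}
If some irreducible soft $\Omega$-term has height greater than $H$ then
there are $N$ irreducible soft $\Omega$-terms of height at most $H$.
\end{lemma}
\begin{proof}
List the irreducible soft $\Omega$-terms as $s_0 = \Omega, s_1, \dots$
by increasing number of symbols from $\FF$. It suffices to show that
$s_n$ has height at most $n(n+k+1)$. Let $n \geqslant 1$ and let $X$ be
the set of positions $q \neq \varepsilon$ of $s_n$ all of whose
non-empty prefixes are hard. The terms $s_n[\Omega]_q$ with $q \in X$
are soft and pairwise different. By Lemma~\ref{single}(1) they can have
a redex only at the root, and at most $k$ of them do. The others are
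among $s_0,\dots,s_{n-1}$, so $|X| \leqslant n+k$. The maximal proper
soft subterms of $s_n$ are also among $s_0,\dots,s_{n-1}$. By induction
the height of $s_n$ is at most
$(n+k+1) + (n-1)(n+k) \leqslant n(n+k+1)$.
\qed
\end{proof}

\subsection{Step 3}

Let $M = 2d+N$ and $D = d+M+H$. We compare $\Omega$-terms by the
multisets of the lengths of their non-$\Omega$ positions, using the
well-founded multiset order. A term becomes smaller when we cut it
properly or pass to a proper subterm. A free term that is minimal in
this order is called \emph{minimal}.

\begin{lemma}
\label{bound}
Every minimal free term is $D$-bounded.
\end{lemma}
\begin{proof}
Suppose $t$ is minimal but not $D$-bounded. Then some path in $t$ has
$D$ consecutive hard positions. The root is soft by
Lemma~\ref{subterms}. So there is a soft position $w$ and a position
$w\rho$ with $|\rho| = D$ such that $w\rho'$ is hard for all non-empty
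prefixes $\rho'$ of $\rho$. Lemma~\ref{small} applies to $t$ and
provides different irreducible soft terms $s_1,\dots,s_N$ of height at
most $H$.

\smallskip\noindent\emph{Cutting the path.}
The block $B$ of $t_{|w}$ is a prefix of a redex $l\theta$. Hence
$\rho$ has a prefix $v_1\pi$ such that $l_{|v_1}$ is a variable $x$ and
$|\pi| = M$. Let $v_1,\dots,v_n$ be those occurrences $v$ of $x$ in $l$
for which $v\pi$ is a non-$\Omega$ position of $B$. Put
$q_i = wv_i\pi$, $u_0 = t$, and $u_i = u_{i-1}[\Omega]_{q_i}$.

All $\Omega$-positions of $u_n$ are erasable. For those inherited from
$t$ this follows from $u_n \sqsubseteq t$. For $q_i$, let $B'$ result
from $B$ by placing $\bullet$ at $v_i\pi$ and $\Omega$ at $v_j\pi$ for
all $j \neq i$. For every remaining occurrence $v$ of $x$, the term $B$
already has $\Omega$ at or above $v\pi$. So $B' \sqsubseteq l\theta'$,
where $\theta'$ rebinds $x$ to $x\theta[\bullet]_\pi$. Now $B'$ arises
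from the subterm of $u_n[\bullet]_{q_i}$ at $w$ by cutting off soft
subterms. That subterm is therefore soft, and $q_i$ is erasable.

Since $u_n$ is smaller than $t$, it must be reducible. Let
$i \geqslant 1$ be least such that $u_i$ is reducible and put
$u = u_{i-1}$. Let $z_0 = wv_i, z_1, \dots, z_M = q_i$ be the positions
on the path from $wv_i$ to $q_i$. They are hard in $u$, because $u$ and
$t$ have the same subterm at $z_0$. Let $r$ be a redex position of
$u_i$. It is a prefix of $q_i$, and it is soft in $u$ by
Lemma~\ref{single}(1). Hence $r$ is a proper prefix of $z_0$.

\smallskip\noindent\emph{Perturbing the redex.}
Let $j \geqslant d$ be least such that $z_j$ is soft in $u_i$. It
exists because $u_i$ has $\Omega$ at $z_M$. For
$1 \leqslant h \leqslant N$ define
\[
y_h = \begin{cases}
u[s_h]_{z_j} & \text{if $j \geqslant 2d$,} \\
u[\Omega]_{z_{2d+h}} & \text{if $j < 2d$.}
\end{cases}
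\]
These terms are pairwise different and agree with $u$ outside the
subterm at $z_{2d}$. Each results from $u_i$ by replacing the soft
subterm at $z_j$ by a soft term; in the second case this is because
$y_h \sqsubseteq u_i$. Consequently ${y_h}_{|r}$ is a near-redex.
Moreover $w$ is soft in $y_h$, since it is soft in $u_i \sqsubseteq t$.

Each $y_h$ is smaller than $t$. Indeed, the symbol at $w\rho$, of depth
$|w|+D$, has been removed, and every added symbol has depth at most
$|q_i| + H < |w| + D$. If some $y_h$ is irreducible then
${y_h}_{|r}$ is free by Lemma~\ref{near}, which contradicts the
minimality of $t$. It remains to find such an $h$.

\smallskip\noindent\emph{Avoiding new redexes.}
Let $r'$ be a redex position of some $y_h$. Since $u$ and $s_h$ are
irreducible, $r'$ is a proper prefix of the position at which $u$ was
changed. It is not at or below $z_d$. For $j \geqslant 2d$ this holds
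because $z_d,\dots,z_{j-1}$ are hard in $u_i$ and hence in $y_h$. For
$j < 2d$ it follows from Lemma~\ref{single}(1), as $z_d,\dots,z_M$ are
hard in $u$. So $r'$ is a proper prefix of $z_d$.

Suppose $0 < |r'| \leqslant |w| - d$. The terms $t$ and $y_h$ differ
only in their subterms at $w$, and both of these are soft. Then
$t_{|r'}$ is an irreducible near-redex and thus a free proper subterm
of $t$, which is impossible. Since $|z_d| < |w| + 2d$, at most $3d$
candidates for $r'$ remain. Each lies at distance at least $d$ above
$z_{2d}$. By Lemma~\ref{single}(2), a given candidate and a given
left-hand side make at most one $y_h$ reducible. Because $N > 3dk$,
some $y_h$ is irreducible.
\qed
\end{proof}

Call an $\Omega$-term \emph{tame} if it is $D$-bounded and none of its
proper subterms is a near-redex. Lemmata~\ref{subterms}, \ref{near},
and~\ref{bound} give the following result.

\begin{corollary}
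\label{tame}
Every minimal free term is soft and tame.
\qed
\end{corollary}

\section{Strong Sequentiality under the Literal Reading}
\label{literal}

We construct a deterministic bottom-up tree automaton $\DD$ over
$\FF \cup \{ \Omega \}$ that accepts the soft tame terms without index.
As in \cite{DM09}, its states are pairs $[S,P]$.

The first component describes the top of the input. For an
$\Omega$-term $t$, let $S(t)$ map every position $p$ of $t$ with
$|p| < d$ to the pair formed by the symbol at $p$ and
$\omega(t_{|p})$. From $S(t)$ we can read off $\omega(t)$ and whether
$t$ is a near-redex. Moreover $S(f(t_1,\dots,t_n))$ can be computed
from $f$ and $S(t_1),\dots,S(t_n)$.

The second component collects the marked terms whose mark has not yet
been erased. Let $E = d+D$. Suppose $s$ contains $\bullet$ exactly
once, at position $p$. We put $\trunc{s} = s[\bullet]_{p'}$ where $p'$
is the prefix of $p$ of length $\min(|p|,E)$. Define
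\[
P(t) = \{ \trunc{\omega(t[\bullet]_p)} \mid
\text{$p$ is an index of $t$} \}.
\]
The automaton has the rule $\Omega \to [S(\Omega),\{ \bullet \}]$. For
$f \in \FF$ it has the rule
\[
f([S_1,P_1],\dots,[S_n,P_n]) \to [S,P]
\]
provided no $S_i$ describes a near-redex and the $\omega$-image at the
root of $S$ has height less than $D$. Here $S$ is computed from $f$ and
$S_1,\dots,S_n$. Writing $o_i$ for the $\omega$-image at the root of
$S_i$, the set $P$ consists of all terms $\trunc{s}$ such that
\[
s = f(o_1,\dots,o_{i-1},e,o_{i+1},\dots,o_n)
\]
for some $i$ and $e \in P_i$, and $s$ is not a redex prefix. We keep
only the accessible states. A state $[S,P]$ is final if $S$ describes a
soft term and $P = \varnothing$.

\begin{lemma}
\label{run}
The automaton $\DD$ has a run on $t$ if and only if $t$ is tame. This
run ends in $[S(t),P(t)]$.
\end{lemma}
\begin{proof}
We use induction on $t$. Only the second component needs an argument.
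Let $t = f(t_1,\dots,t_n)$ be tame. By Lemma~\ref{index}, an
$\Omega$-position $i{\cdot}p$ is an index of $t$ if and only if $p$ is
an index of $t_i$ and
\[
s = f(\omega(t_1),\dots,\omega(t_i[\bullet]_p),\dots,\omega(t_n))
\]
is not a redex prefix. In that case $s = \omega(t[\bullet]_{i \cdot p})$.
The automaton examines instead the term $s'$ in which the $i$-th
argument is truncated. We have $\trunc{s} = \trunc{s'}$, so it remains
to show that $s$ is a redex prefix if and only if $s'$ is one.

In both terms all subterms without $\bullet$ have height less than $D$.
Of two subterms compared in condition (2) of Lemma~\ref{criterion} at
different positions, at most one contains $\bullet$. Hence the
conditions of that lemma inspect only positions of length less than
$d+D$, and there $s$ and $s'$ agree.
\qed
\end{proof}

All terms recorded in a state have height at most $E+D$, so $\DD$ is
finite.

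\begin{theorem}
\label{characterization}
Under the literal reading, $\RR$ is strongly sequential if and only if
every term in $L(\DD)$ is a redex.
\end{theorem}
\begin{proof}
If $\RR$ is not strongly sequential then there is a minimal free term.
It is not a redex, and it belongs to $L(\DD)$ by Corollary~\ref{tame}
and Lemma~\ref{run}. Conversely, suppose $t \in L(\DD)$ is not a redex.
Being tame, $t$ has no proper subterm that is a redex, so it is
irreducible. Being soft, it contains $\Omega$ by Lemma~\ref{omega}(3).
Since $P(t) = \varnothing$, it is free.
\qed
\end{proof}

As an example take $\RR = \{ f(x,x) \to a \}$ over $\FF = \{ f, a \}$.
The term $f(\Omega,a)$ is soft and reaches a state with
$P = \{ f(\bullet,a) \}$. At the root of $t = f(\Omega,f(\Omega,a))$
the automaton examines $f(\bullet,\Omega)$ and
$f(\Omega,f(\bullet,a))$. Both are redex prefixes, so $t$ is accepted.
Since $t$ is not a redex, $\RR$ is not strongly sequential. Now add the
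rules $f(f(x,y),z) \to a$ and $f(x,f(y,z)) \to a$. The only irreducible
terms that contain $\Omega$ are then $\Omega$, $f(\Omega,a)$, and
$f(a,\Omega)$. Each has an index, so the enlarged system is strongly
sequential.

\section{Complexity Analysis}
\label{complexity}

The set of redexes need not be recognizable, so the condition of
Theorem~\ref{characterization} is not an ordinary inclusion test. We
check it on finitely many terms. For each state of $\DD$ we
\emph{store} up to $k+1$ terms that reach it. Starting with nothing, we
repeatedly apply a transition rule to stored terms and store the result
if it is new and its state is not yet \emph{full}, that is, has fewer
than $k+1$ stored terms.

\begin{lemma}
\label{stored}
If $L(\DD)$ contains a term that is not a redex then it contains one
whose subterms at depth $d$ are all stored.
\end{lemma}
\begin{proof}
We first show by induction that a term $f(t_1,\dots,t_n)$ with a run is
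stored or reaches a full state. This is clear if all $t_i$ are stored.
Otherwise the state of some $t_i$ is full and the states of the other
arguments have stored terms. These combine to $k+1$ different terms, so
the resulting state is full.

Now suppose $t \in L(\DD)$ is not a redex, $|q| = d$, and $t_{|q}$ is
not stored. Then $k+1$ stored terms $s$ reach the same state as
$t_{|q}$. By Lemma~\ref{single}(2), $t[s]_q$ is a redex for at most $k$
of them. We substitute one of the others and repeat this for the
remaining positions of length $d$.
\qed
\end{proof}

Let $n$ be the size of $\RR$ together with its signature, with arities
written in unary. The numbers $D$ and $E$ are polynomial in $n$. A term
of height at most $E+D$ therefore has size $2^{n^{O(1)}}$. The
component $S(t)$ consists of $2^{n^{O(1)}}$ such terms. So does $P(t)$,
because for fixed $t$ an element of $P(t)$ is determined by the
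position of its mark, which has length at most $E$. Hence $\DD$ has
$2^{2^{n^{O(1)}}}$ states and transition rules, and it can be built
within a time bound of the same form.

The stored terms are closed under subterms. We represent them in a
maximally shared graph with at most $k+1$ nodes per state, so they can
be computed and compared in double exponential time. A term as in
Lemma~\ref{stored} is given by exponentially many symbols and stored
terms. There are double exponentially many such terms, and we test each
for acceptance and for being a redex.

\begin{theorem}
\label{decidable}
Under the literal reading, strong sequentiality of an arbitrary finite
TRS is decidable in double exponential time.
\qed
\end{theorem}

We do not know whether this bound is optimal.

\section{Strong Sequentiality under the Monotone Reading}
\label{monotone}

We now use the monotone reading. The rule $f(x,x) \to a$ erases no
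position, so on its own it is strongly sequential. Cutting can no
longer create a redex. On the other hand, a cut below a repeated
variable may create an index, and Lemma~\ref{bound} fails. In this
section a free term is \emph{minimal} if it has the least possible
number of symbols from $\FF$.

\begin{lemma}
\label{exact}
Let $t$ be a minimal free term and let the $\Omega$-position $p$ be
erased at $w$. Then there is a redex $l\theta$ such that
\begin{enumerate}
\item
$p = wv$ where $l_{|v}$ is a variable that is not repeated,
\item
$t_{|w}$ has the symbols of $l$ at the proper prefixes of $v$, and
\item
$\omega(t_{|wv'}) \sqsubseteq l_{|v'}\theta$ for every position $v'$
that is not a prefix of $v$ but is a child of a proper prefix of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the choice of $w$, the block of $t[\bullet]_p$ at $w$ contains
$\bullet$ and is a prefix of a redex $l\theta$. So $p$ lies at or below
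$wv$ for a variable $l_{|v}$ that is not repeated, and (2) and (3)
hold. Rebinding this variable to $\bullet$ shows that $wv$ is erasable.
Hence $t[\Omega]_{wv}$ is free, and minimality gives $p = wv$.
\qed
\end{proof}

In this situation we say that $p$ is erased \emph{by} $l$.

\subsection{Undecidability}

Each $\Omega$-position is erased by one left-hand side, which makes a
bounded number of equality tests. A free term, however, has to pass the
tests for all its $\Omega$-positions together. We use this to check a
computation step by step, as in the proof that emptiness is undecidable
for tree automata with equality tests (see \cite[Chapter~4]{TATA}).

Write the configurations of a deterministic two-counter machine $\MM$
as terms $q(\m{s}^i(0),\m{s}^j(0))$. Its instructions are pairs
$(\alpha,\beta)$ of the forms
\[
\begin{array}{l}
(q(x_1,x_2),q'(\m{s}(x_1),x_2)), \qquad
(q(\m{s}(x_1),x_2),q'(x_1,x_2)), \\
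(q(0,x_2),q'(0,x_2)),
\end{array}
\]
and likewise for the second counter. A step leads from $\alpha\theta$
to $\beta\theta$. No two first components have a common instance, and
none matches the final configuration $\m{fin} = q_f(0,0)$. Whether
$\m{fin}$ is reachable from $\m{init} = q_0(0,0)$ is a
$\Sigma^0_1$-complete problem (Minsky~\cite{M67}).

Take a new function symbol $f$ and new constants $\m{a}$, $\m{b}$,
$\m{c}$, $\m{e}$. The TRS $\RR_\MM$ consists of the rules $l \to y$ for
the following left-hand sides, where $(\alpha,\beta)$ ranges over the
instructions:
\[
\begin{array}{ll@{\qquad}ll}
(\mathrm{I}_1) & f(\m{init},y,\m{e},\m{a}) &
(\mathrm{T}_1) & f(\alpha,\m{a},\m{a},f(\beta,y,\m{c},\m{a})) \\
(\mathrm{I}_2) & f(\m{init},\m{e},y,\m{b}) &
(\mathrm{T}_2) & f(\alpha,\m{b},\m{b},f(\beta,\m{c},y,\m{b})) \\
(\mathrm{F}) & f(\m{fin},\m{a},\m{a},y)
\end{array}
\]
Every variable other than $y$ occurs exactly twice. There are no
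overlaps, even after linearization. Two different left-hand sides clash
in some argument. The inner term of $(\mathrm{T}_1)$ clashes with
$(\mathrm{I}_2)$ in the fourth argument and with all other left-hand
sides in the third, and symmetrically for $(\mathrm{T}_2)$. Rewrite
steps decrease size, so $\RR_\MM$ is terminating and confluent.

\begin{lemma}
\label{forward}
If $\MM$ reaches $\m{fin}$ from $\m{init}$ then $\RR_\MM$ has a free
term.
\end{lemma}
\begin{proof}
Let $s_0,\dots,s_n$ be the computation. Put $t_{n+1} = \Omega$ and
$t_i = f(s_i,\Omega,\Omega,t_{i+1})$. Every left-hand side has a
constant as its second or third argument, so $t_0$ is irreducible. Each
$f(s_i,\Omega,\Omega,\Omega)$ is a redex prefix, so all $t_i$ are soft.
The terms
\[
\begin{array}{l@{\qquad}l}
f(s_0,\bullet,\Omega,\Omega) &
f(s_i,\Omega,\Omega,f(s_{i+1},\bullet,\Omega,\Omega)) \\
f(s_0,\Omega,\bullet,\Omega) &
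f(s_i,\Omega,\Omega,f(s_{i+1},\Omega,\bullet,\Omega)) \\
f(s_n,\Omega,\Omega,\bullet)
\end{array}
\]
with $0 \leqslant i < n$ are redex prefixes too. By Lemma~\ref{omega},
all $\Omega$-positions of $t_0$ are erasable.
\qed
\end{proof}

\begin{lemma}
\label{backward}
If $\RR_\MM$ has a free term then $\MM$ reaches $\m{fin}$ from
$\m{init}$.
\end{lemma}
\begin{proof}
Let $t_0$ be a minimal free term. It is soft and different from
$\Omega$, so its root is $f$. Write $t_i = f(s_i,g_i,h_i,t_{i+1})$ for
$0 \leqslant i \leqslant n$, where the root of $t_{n+1}$ is not $f$. We
call the position $4^i$ \emph{node} $i$. By Lemma~\ref{exact}, an
$\Omega$-position erased at node $i$ has the form $4^i v$ with
$v \in \{ 2, 3, 4, 4{\cdot}2, 4{\cdot}3 \}$, and the last two values
require $i < n$. Lemma~\ref{subterms}(1) now shows that no $s_i$
contains $\Omega$, and that each of $g_i$, $h_i$, and $t_{n+1}$ either
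is $\Omega$ or does not contain $\Omega$. So $\omega$ fixes all these
terms.

If $g_i = \Omega$ then it is erased by $(\mathrm{I}_1)$ at node $i$ or
by $(\mathrm{T}_1)$ at node $i-1$, and symmetrically for $h_i$. Hence
\begin{equation}
g_i = \Omega \;\Rightarrow\; \omega(t_{i+1}) \sqsubseteq \m{a},
\qquad
h_i = \Omega \;\Rightarrow\; \omega(t_{i+1}) \sqsubseteq \m{b}.
\tag{$\ast$}
\end{equation}

We claim that $g_i = \Omega$ if and only if $h_i = \Omega$. Suppose
$g_i = \Omega \neq h_i$; the other case is symmetric. Then
$h_i \in \{ \m{e}, \m{c} \}$, so nothing is erased at node $i$ by
$(\mathrm{T}_1)$, $(\mathrm{T}_2)$, or $(\mathrm{F})$. By
Lemma~\ref{subterms}(1), $t_{i+1}$ does not contain $\Omega$, and
$t_{i+1} = \m{a}$ by ($\ast$). If $g_i$ is erased by $(\mathrm{I}_1)$
then $t_i$ is a redex. So it is erased by $(\mathrm{T}_1)$, which gives
\[
s_{i-1} = \alpha\theta, \qquad g_{i-1}, h_{i-1} \sqsubseteq \m{a},
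\qquad t_i = f(\beta\theta,\Omega,\m{c},\m{a}).
\]
This term $t_i$ is hard. By ($\ast$) for $i-1$, neither $g_{i-1}$ nor
$h_{i-1}$ is $\Omega$. Both are therefore $\m{a}$, and $t_{i-1}$ is a
redex. This contradiction proves the claim.

Call node $i$ \emph{open} if $g_i = h_i = \Omega$. Suppose
$t_{n+1} \neq \Omega$. Since $t_0$ contains $\Omega$, there is a last
open node $i$. Then $t_{i+1}$ does not contain $\Omega$, and by
($\ast$) it equals both $\m{a}$ and $\m{b}$. So $t_{n+1} = \Omega$.
This position is erased by $(\mathrm{F})$, whence $s_n = \m{fin}$ and
$g_n, h_n \sqsubseteq \m{a}$. As $t_n$ is not a redex, node $n$ is
open.

Finally we show by induction on $i$ that $s_i$ is reachable from
$\m{init}$ if node $i$ is open. If $g_i$ or $h_i$ is erased at node $i$
then $s_i = \m{init}$. Otherwise they are erased at node $i-1$ by
$(\mathrm{T}_1)$ and $(\mathrm{T}_2)$. Then a step leads from $s_{i-1}$
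to $s_i$. Moreover, each of $g_{i-1}$ and $h_{i-1}$ is a prefix of both
$\m{a}$ and $\m{b}$, so node $i-1$ is open.
\qed
\end{proof}

Lemmata~\ref{criterion} and~\ref{index} let us decide whether a given
term is free, so strong sequentiality is a $\Pi^0_1$ property. Together
with the last two lemmata this yields our second main result.

\begin{theorem}
\label{undecidable}
Under the monotone reading, strong sequentiality is
$\Pi^0_1$-complete. This holds even for confluent and terminating TRSs
whose linearization is orthogonal and in which no variable occurs more
than twice in a left-hand side.
\qed
\end{theorem}

\subsection{Local Systems}

A function symbol is \emph{defined} if it is the root of a left-hand
side. We call $\RR$ \emph{local} if, for any two occurrences $v$ and
$v'$ of a variable in a left-hand side, no defined symbol lies strictly
between their longest common prefix and $v$. Left-linear systems,
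constructor systems, and systems whose repeated variables are siblings
are local. In $\RR_\MM$ the condition fails only at the inner $f$ of
$(\mathrm{T}_1)$ and $(\mathrm{T}_2)$.

We use the decidability of ground reducibility (Plaisted~\cite{P85};
see also \cite{CJ03}): given a finite TRS over a finite signature and a
term $c$ with variables, one can decide whether $c$ has an irreducible
ground instance.

\begin{lemma}
\label{local}
For a local TRS one can compute a number $D$ such that all minimal free
terms are $D$-bounded.
\end{lemma}
\begin{proof}
Let $t$ be a minimal free term. Since $t$ is soft, every hard position
lies in the block of its nearest soft ancestor. It therefore suffices
to bound the block $B$ of a soft subterm $t_{|w} \neq \Omega$. Each
$\Omega$ in $B$ stands for a soft subterm of $t$, which contains
$\Omega$. By Lemma~\ref{subterms}(1), one of its $\Omega$-positions is
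erased at or above $w$. So by Lemma~\ref{exact} all occurrences of
$\Omega$ in $B$ have depth less than $d$.

The \emph{type} of $B$ records the symbols at the positions of length
at most $3d$, and which of these positions carry equal subterms. Call
$B'$ \emph{admissible} if it has the same type and its subterms at
depth $d$ are irreducible terms in $\TT(\FF)$. Let $t'$ result from $t$
by replacing $t_{|wp}$ by $B'_{|p}$ for all positions $p$ of $B$ of
length $d$. The old and the new subterms are hard and irreducible. We
claim that $t'$ is free.

Consider a position $r$ that is not at or below a replaced position. We
ask whether $r$ is soft, whether it carries a redex, and whether a
given $\Omega$-position satisfies the conditions of Lemma~\ref{exact}
at $r$. By Lemma~\ref{criterion}, and assuming that the proper subterms
are irreducible, the answers depend only on
\begin{enumerate}
\item
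the symbols at distance less than $d$ below $r$, and which of these
positions other than $r$ are soft, and
\item
whether the $\omega$-images at $rv$ and $rv'$ are compatible, and
whether they are equal terms in $\TT(\FF)$. Here $v$ and $v'$ are
occurrences of one variable in a left-hand side that agrees with the
subterm at $r$ on the proper prefixes of $v$ and $v'$.
\end{enumerate}
We show by induction from the leaves that these data are the same for
$t$ and $t'$. For (1) this follows from the type and the induction
hypothesis. In (2) there is nothing to prove if $rv$ or $rv'$ is soft.
Otherwise, by locality, both lie in the block of the same soft
position, because a term whose root is not defined is hard. Blocks
other than $B$ are unchanged. In $B$ the two positions have depth less
than $2d$. The subterms at relative depth $d$ below them do not contain
$\Omega$, so both comparisons are determined by the type. Hence $t'$ is
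irreducible and all its $\Omega$-positions are erasable, as claimed.

By minimality, $B$ is a smallest admissible term of its type. There are
finitely many types. If we can decide which of them have admissible
terms, we find smallest ones by enumeration and obtain $D$. By
unification, the tuples in $\TT(\FF)$ that can appear at depth $d$ in a
term of a given type are, if there are any, the ground instances of a
tuple $\bar c$ that are not instances of finitely many tuples
$\bar c_1,\dots,\bar c_m$. Take a new function symbol $\sharp$. Add to
$\RR$ rules with the left-hand sides $\sharp(\bar c_i)$, and rules that
make a term reducible whenever $\sharp$ occurs below its root. The type
has an admissible term if and only if $\sharp(\bar c)$ has an
irreducible ground instance.
\qed
\end{proof}

We now run the construction of Section~\ref{literal} with this $D$,
with the monotone notion of redex prefix, and with redexes in place of
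near-redexes. If the proper subterms of $t$ are irreducible then $S(t)$
tells whether $t$ is a redex: the $\omega$-images at the occurrences of
each repeated variable must be equal terms in $\TT(\FF)$. The proof of
Lemma~\ref{run} is unchanged, since truncation does not affect
condition (3) of Lemma~\ref{criterion}. We remove from the final states
those that describe a redex. The resulting automaton accepts exactly
the soft $D$-bounded free terms. By Lemmata~\ref{subterms}
and~\ref{local}, its language is empty if and only if $\RR$ is strongly
sequential.

\begin{theorem}
\label{decidable-local}
Under the monotone reading, strong sequentiality is decidable for local
TRSs.
\qed
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{BT92}
B.~Bogaert and S.~Tison.
Equality and disequality constraints on direct subterms in tree
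automata.
In \emph{Proc.\ STACS 1992}, LNCS 577, 1992.

\bibitem{C00}
H.~Comon.
Sequentiality, monadic second-order logic and tree automata.
\emph{Information and Computation}, 157:25--51, 2000.
Preliminary version in \emph{Proc.\ LICS 1995}.

\bibitem{TATA}
H.~Comon, M.~Dauchet, R.~Gilleron, F.~Jacquemard, C.~L\"oding,
D.~Lugiez, S.~Tison, and M.~Tommasi.
\emph{Tree Automata Techniques and Applications}, 2007.

\bibitem{CJ03}
H.~Comon and F.~Jacquemard.
Ground reducibility is EXPTIME-complete.
\emph{Information and Computation}, 187:123--153, 2003.

\bibitem{DM05}
I.~Durand and A.~Middeldorp.
Decidable call-by-need computations in term rewriting.
\emph{Information and Computation}, 196:95--126, 2005.

\bibitem{DM09}
I.~Durand and A.~Middeldorp.
On the complexity of deciding call-by-need.
arXiv:0901.0869, 2009.

\bibitem{HL91}
G.~Huet and J.-J.~L\'evy.
Computations in orthogonal rewriting systems, I and II.
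In \emph{Computational Logic: Essays in Honor of Alan Robinson},
pages 395--443. MIT Press, 1991.

\bibitem{J96}
F.~Jacquemard.
Decidable approximations of term rewriting systems.
In \emph{Proc.\ RTA 1996}, LNCS 1103, 1996.

\bibitem{JS94}
J.-P.~Jouannaud and W.~Sadfi.
Strong sequentiality of left-linear overlapping rewrite systems.
In \emph{Proc.\ CTRS 1994}, LNCS 968, 1995.

\bibitem{KM91}
J.W.~Klop and A.~Middeldorp.
Sequentiality in orthogonal term rewriting systems.
\emph{Journal of Symbolic Computation}, 12:161--195, 1991.

\bibitem{M67}
M.L.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{NT02}
T.~Nagaya and Y.~Toyama.
Decidability for left-linear growing term rewriting systems.
\emph{Information and Computation}, 178:499--514, 2002.

\bibitem{P85}
D.A.~Plaisted.
Semantic confluence tests and completion methods.
\emph{Information and Control}, 65:182--215, 1985.

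\bibitem{RTA}
The RTA list of open problems, Problem 80 (H.~Comon, April 1995).
\texttt{https://www.cs.tau.ac.il/\~{}nachum/rtaloop/problems/80.html}.

\bibitem{T92}
Y.~Toyama.
Strong sequentiality of left-linear overlapping term rewriting systems.
In \emph{Proc.\ LICS 1992}, pages 274--284, 1992.

\end{thebibliography}

\end{document}
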